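\documentclass[11pt,letterpaper]{llncs}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\prev}{\mathrm{prev}}

\begin{document}

\title{On the Optimal Cost of Indexing and Compressing Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cotumaccio and Prezza showed that every finite automaton can be compressed and indexed at a cost that depends on the width $p$ of a co-lexicographic order of its states. The fastest known index of this kind spends $O(p^2\log\log(p\sigma))$ time per pattern character on an alphabet of size $\sigma$, even if the automaton is deterministic. We improve both time and space. For automata with $n$ states and $e$ transitions, let $B=e\log(1+n\sigma/e)+(e-n+1)\log p$.
\begin{enumerate}
\item[(i)] Every NFA can be encoded in $B+O(e)$ bits. We prove a matching lower bound.
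\item[(ii)] Every DFA has an index of $(1+o(1))B+O(e)$ bits that takes $O(p+\log\log\sigma)$ time per character.
\item[(iii)] Every NFA has an index of at most $(1+o(1))\,e\log(p\sigma)+O(e)$ bits that takes $O(p^2/2^{\Omega(\sqrt{\log p})}+p\log\log\sigma)$ time per character.
\item[(iv)] The exponent of $p$ is optimal in (ii) under the OMv conjecture, and in (iii) under the NFA Acceptance hypothesis. The latter holds even if no state has three equally labeled outgoing edges.
\end{enumerate}
\end{abstract}

\section{Introduction}

Compressed indexes work because sorting brings together the places where a pattern can end. This idea gave the FM-index for strings \cite{FM}, then the XBW transform for labeled trees \cite{XBW}, and then Wheeler graphs \cite{GMS}, which cover all automata whose states can be totally ordered by the strings that reach them.

Cotumaccio and Prezza \cite{CP} reached arbitrary automata by allowing the order to be partial. For an order of width $p$, their index takes about $\log(p\sigma)$ bits per transition and matches a pattern of length $m$ in $O(mp^2\log(p\sigma))$ time. The journal version, with D'Agostino and Policriti \cite{CDPP}, lowers this to $O(mp^2\log\log(p\sigma))$, which is the best bound we know of. Later work makes $p$ smaller by taking quotients \cite{Cot,BKPT}, or computes and stores the order more efficiently \cite{KOP,ESA,BCKPT}. The factor $p^2$ has remained. It arises because the order is split into $p$ chains, and each chain may send edges to every other.

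In this paper we do not lay out the chains one after another. We keep all states in one list, sorted by their strings in a spanning tree. In a DFA, the states reached by a pattern turn out to be one range of this list plus at most $2p$ exceptions. In an NFA, the quadratic part of a search step reduces to one product of a Boolean matrix with a vector.

\subsection{Our Results}

Let the automaton have $n$ states and $e$ edges. Put $k=e-n+1$, the number of edges outside a spanning tree, and
\[
B=e\log(1+n\sigma/e)+k\log p\ \le\ e\log\sigma+k\log p+2e .
\]
The table compares our bounds with the previous ones.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}\hline
 & Known \cite{CDPP} & This paper\\\hline
DFA encoding (bits) & $e\log(p\sigma)+O(e)$ & $B+O(e)$\\
NFA encoding (bits) & $e\log(p^2\sigma)+O(e)$ & $B+O(e)$\\
DFA time per character & $O(p^2\log\log(p\sigma))$ & $O(p+\log\log\sigma)$\\
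NFA time per character & $O(p^2\log\log(p\sigma))$ & $O(p^2/2^{\Omega(\sqrt{\log p})}+p\log\log\sigma)$\\\hline
\end{tabular}
\end{center}

We begin with compression. Theorem \ref{th:enc} shows that nondeterminism does not cost a second $\log p$ bits per edge. Theorem \ref{th:count} shows that $B$ is optimal up to $O(e)$ bits when $p\sigma\log\sigma\le n/4$ and $k\le n\sigma/4$. Counting bounds were previously known for Wheeler DFAs \cite{Rand} and for unrestricted automata \cite{CGSS}.

Our main result, Theorem \ref{th:dfa}, is a DFA index with query time linear in $p$ and space optimal up to lower-order terms and $O(e)$ bits. It is built without computing any co-lexicographic order. Theorem \ref{th:nfa} gives subquadratic time for all NFAs, with the saving that is known for plain NFA simulation \cite{LW,BGKL}. Neither index exceeds the leading term of the space in \cite{CP}, and both determine the automaton. The NFA index of \cite{CP} does not.

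One would like time linear in $p$ for NFAs as well. Theorem \ref{th:lower} gives evidence that this is impossible, and that the true exponents are $1$ for DFAs and $2$ for NFAs. It complements the bound of Equi et al.\ \cite{EMT}, which is based on Orthogonal Vectors. Our time lower bounds are conditional. Several hypotheses of fine-grained complexity were refuted in 2026, but to our knowledge the two that we use still stand (see \cite{AASW} for OMv).

The NFA index has three limitations. It exceeds $B$ by about $n\log p$ bits. As in \cite{CP}, it needs the order as input, and the best order is NP-hard to find. Finally, with polynomial construction time we obtain its query bound only in amortized form (Remark \ref{rem:build}).

We borrow several ideas. Sorted spanning trees were used in \cite{ADPP,CP} to compute the order of a DFA. Describing states by their smallest and largest strings comes from \cite{KOP,ESA,BCKPT}. We list exceptions with the document-listing method of \cite{Mut,Sad}, and our matrix product adapts that of Larsen and Williams \cite{LW}. The longer proofs are in the appendix.

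\section{Notation}

An NFA is a tuple $\mathcal A=(Q,E,\Sigma,s,F)$, where $(u,v,c)\in E$ is an edge from $u$ to $v$ with label $c\in\Sigma=\{1,\dots,\sigma\}$. As in \cite{CP}, all states are reachable, $s$ has no incoming edge, and every letter labels some edge. We assume $n\ge2$.

\begin{definition}\label{def:order}
A partial order $\preceq$ on $Q$ is \emph{co-lexicographic} if no state is below $s$ and, for all edges $(u',u,a)$ and $(v',v,c)$ with $u\prec v$, either $a<c$, or $a=c$ and $u'\preceq v'$. The automaton is \emph{$p$-sortable} if it has such an order with no antichain of more than $p$ states.
\end{definition}

This form of the definition follows \cite{CDPP} and does not need input-consistency. Every order in the sense of \cite{CP} satisfies it. Our hard instances are input-consistent and satisfy the axioms of \cite{CP}. We assume $p\le n$.

Let $\#$ be smaller than all letters, and compare strings co-lexicographically by $<$. Let $I_u$ be the set of strings $\#\beta$ such that $\beta$ labels a path from $s$ to $u$. A \emph{pattern} is a string $\alpha\in\Sigma^*\cup\#\Sigma^*$, and
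\[
T(\alpha)=\{u\in Q : \text{some string of $I_u$ has suffix }\alpha\}.
\]
For $\alpha\in\Sigma^*$, the set $T(\alpha)$ contains the endpoints of all paths labeled $\alpha$, and $T(\#\alpha)$ the endpoints of those starting in $s$. The strings with suffix $\alpha$ are consecutive under $<$, and $\alpha$ is the smallest of them.

An \emph{index} supports the three queries of \cite[Theorem 2]{CP}: compute $|T(\alpha)|$; describe $T(\alpha)$ by $O(p)$ ranges of state identifiers; decide whether $\alpha$ is accepted. A representation is \emph{invertible} if it determines $\mathcal A$ up to isomorphism.

We use a word RAM with $\Theta(\log e)$-bit words. Logarithms are in base 2, and $\log\log x$ means $\log\log(x+4)$. Queries may use $O(p)$ words of working memory. All bitvectors have constant-time rank and select \cite{RRR}.

\section{Sorting States Along a Spanning Tree}

Fix a co-lexicographic order $\preceq$ of width at most $p$. The first lemma is a version of \cite[Lemma 1]{CP}.

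\begin{lemma}\label{lem:swap}
If $u\prec v$, $\beta\in I_u$, $\gamma\in I_v$ and $\gamma<\beta$, then $\beta,\gamma\in I_u\cap I_v$.
\end{lemma}
\begin{proof}
We use induction on $|\beta|$. We have $v\ne s$ by definition, and $u\ne s$ because $\gamma<\beta$. So $\beta=\beta'a$ and $\gamma=\gamma'c$ for edges $(u',u,a)$, $(v',v,c)$ with $\beta'\in I_{u'}$ and $\gamma'\in I_{v'}$. Definition \ref{def:order} gives $a\le c$, and $\gamma<\beta$ gives $c\le a$. Hence $a=c$, $u'\preceq v'$ and $\gamma'<\beta'$. Then $\beta',\gamma'\in I_{u'}\cap I_{v'}$, trivially if $u'=v'$ and by induction otherwise. Now append $a$. \qed
\end{proof}

Given $\alpha$, call $u$ \emph{high} if $I_u$ contains a string $\ge\alpha$. Call it \emph{low} if $I_u$ contains a string that is $<\alpha$ or has suffix $\alpha$. Every state is high or low, and the states of $T(\alpha)$ are both.

\begin{lemma}\label{lem:highlow}
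If $u\preceq v$, $u$ is high and $v$ is low, then $u\in T(\alpha)$ if and only if $v\in T(\alpha)$. In particular, $T(\alpha)$ meets every chain in an interval.
\end{lemma}
\begin{proof}
Let $u\prec v$, and suppose that $\gamma\in I_v$ has suffix $\alpha$. Take $\beta\in I_u$ with $\beta\ge\alpha$. Either $\beta$ has suffix $\alpha$, or $\gamma<\beta$ and Lemma \ref{lem:swap} gives $\gamma\in I_u$. In both cases $u\in T(\alpha)$. The converse is symmetric. Finally, let $u\prec z\prec v$ with $u,v\in T(\alpha)$. Apply the first claim to $(u,z)$ if $z$ is low, and to $(z,v)$ if $z$ is high. \qed
\end{proof}

Choose any spanning tree directed away from $s$, and let $\tau_u\in I_u$ be the string of the tree path to $u$. Number the states $1,\dots,n$ by increasing $\tau_u$. States with equal strings are ordered as their parents are, and siblings with equal strings are ordered by a fixed linear extension of $\preceq$. We identify states with their numbers. Thus $s=1$, and the other states are sorted first by the label of their tree edge and then by their parent. A DFA has no ties, so its numbering does not depend on $\preceq$.

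Number the edges $1,\dots,e$ by label, then source, then target. Write $\src(x)$ and $\tgt(x)$ for the endpoints of edge $x$. By construction, \emph{the $i$-th tree edge enters state $i+1$}. A state is \emph{open} at the boundary between two consecutive edges if it has incoming edges on both sides of that boundary.

\begin{lemma}\label{lem:open}
If $u\prec v$, then $u<v$, and all edges entering $u$ precede all edges entering $v$. Hence at most $p$ states are open at any boundary.
\end{lemma}
\begin{proof}
We prove $u<v$ by induction on the depth of $u$, the case $u=s$ being clear. If the two tree edges have different labels, the one entering $u$ has the smaller label. Otherwise the parents satisfy $u'\preceq v'$. If $u'=v'$, the rule for siblings applies. If $u'\prec v'$, then $u'<v'$ by induction, so $u<v$.

Now take any edges $(u',u,a)$ and $(v',v,c)$. Definition \ref{def:order} and the first claim show that $(a,u',u)$ is lexicographically smaller than $(c,v',v)$. So the states open at one boundary form an antichain. \qed
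\end{proof}

The states $u$ for which $\tau_u$ has suffix $\alpha$ form a range $[l,r)\subseteq T(\alpha)$, where $l=1+|\{u:\tau_u<\alpha\}|$. We call it the \emph{range of $\alpha$}; it may be empty. States $\ge l$ are high, and states $<r$ are low. The empty pattern has range $[1,n+1)$, and $\#$ has range $[1,2)$.

Let $\pos(c,u)$ be one plus the number of edges whose pair (label, source) is smaller than $(c,u)$. Let $t(x)$ be the number of tree edges before $x$. For a letter $c$, put
\begin{equation}\label{eq:step}
L=\pos(c,l),\qquad R=\pos(c,r),\qquad l'=2+t(L),\qquad r'=2+t(R).
\end{equation}
The edges in $[L,R)$ are exactly the $c$-edges leaving $[l,r)$. For $v\neq s$, we have $\tau_v<\alpha c$ if and only if the tree edge of $v$ precedes $L$, and $\tau_v$ has suffix $\alpha c$ if and only if that edge lies in $[L,R)$. So $[l',r')$ is the range of $\alpha c$. This is the usual search step on trees \cite{XBW}.

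The states of $X(\alpha)=T(\alpha)\setminus[l,r)$ are the \emph{exceptions}. The next lemma is the reason why DFAs are easier than NFAs.

\begin{lemma}\label{lem:exc}
In a $p$-sortable DFA, $|X(\alpha)|\le 2p$.
\end{lemma}
\begin{proof}
In a DFA the sets $I_u$ are disjoint. Suppose $u\prec v$ are exceptions smaller than $l$, and let $\beta\in I_u$ have suffix $\alpha$. Then $\tau_v<\alpha\le\beta$, so Lemma \ref{lem:swap} gives $\beta\in I_v$, a contradiction. Suppose instead that both are at least $r$, and let $\gamma\in I_v$ have suffix $\alpha$. Then $\gamma<\tau_u$, so $\gamma\in I_u$, again a contradiction. The exceptions therefore form two antichains. \qed
\end{proof}

For example, take the DFA of width 2 with edges $(1,2,a)$, $(2,3,a)$, $(3,2,a)$. Its tree strings are $\#$, $\#a$, $\#aa$. The pattern $aa$ has range $\{3\}$ and exception $2$. The pattern $aaa$ has an empty range and exceptions $2$ and $3$.

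\section{Compression and Indexing}

\begin{theorem}\label{th:enc}
Every $p$-sortable NFA has an invertible encoding of $B+O(e)$ bits.
\end{theorem}
\begin{proof}
The multiset of pairs (label, source) takes $\log\binom{n\sigma+e-1}{e}\le e\log(1+n\sigma/e)+O(e)$ bits. It gives the label and source of every edge. The set $F$ takes $n$ bits. Three flags per edge say whether it is the first edge entering its target, the last one, and the tree edge.

Exactly $k$ edges are not first. The target of such an edge is open just before it. We store the rank of the target among these open states, listed in the order of their first edges. By Lemma \ref{lem:open}, $\lceil\log p\rceil$ bits suffice.

A decoder scans the edges while maintaining the list of open states, and so groups the edges by target. Each group contains one tree edge, whose rank among the tree edges names the target. \qed
\end{proof}

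This encoding can be given random access at little cost (Appendix \ref{app:access}).

\begin{lemma}\label{lem:access}
For a $p$-sortable NFA:
\begin{enumerate}
\item[(a)] In $e\log(1+n\sigma/e)+O(e)$ bits we can find in constant time the label and source of an edge, and the $c$-edges leaving a state (as a range, if there are any). We can compute $\pos(c,u)$ in $O(\log\log\sigma)$ time.
\item[(b)] In $k\log p+O(e+k\log\log p)$ bits we can compute $\tgt(x)$ in constant time.
\end{enumerate}
\end{lemma}

\begin{theorem}[Index of a DFA]\label{th:dfa}
Every $p$-sortable DFA has an invertible index of $B+O(e+k\log\log p)$ bits that answers queries of length $m\ge1$ in $O(m(p+\log\log\sigma))$ worst-case time.
\end{theorem}
\begin{proof}
We store both structures of Lemma \ref{lem:access}, the tree flags and $F$. We also reserve $n$ scratch bits for marking states, which are cleared after each step. Acceptance is decided by following one edge per character.

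For the other queries we maintain the range $[l,r)$ and the list $X(\alpha)$. These describe $T(\alpha)$ and give its size. To append a letter $c$, first apply (\ref{eq:step}). Every state of $T(\alpha c)$ is the target of an edge in $[L,R)$ or of a $c$-edge leaving $X(\alpha)$. The range $[L,R)$ may be long, so we must list its targets outside $[l',r')$ without scanning it.

If the tree edge of $\tgt(x)$ precedes $x$, let $\prev(x)$ be the last edge before $x$ with the same target. Otherwise let $\prev(x)=\infty$. We do not store this array. We store only a structure of $O(e)$ bits that returns the position of the minimum of any range in constant time \cite{FH}.

Call $x\in[L,R)$ \emph{good} if $\prev(x)<L$. Equivalently, $\tgt(x)<l'$ and $x$ is the first edge in $[L,R)$ with its target. So each target smaller than $l'$ has exactly one good edge. Run the following procedure on $[L,R)$.
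\begin{quote}
Given a nonempty range, find the edge $x$ in it that minimizes $\prev$, and let $v=\tgt(x)$. If $v\ge l'$ or $v$ is marked, return. Otherwise list and mark $v$, recurse on the part to the left of $x$, and then recurse on the part to its right.
\end{quote}
We claim that when a call starts, only good edges have been listed, and these include all good edges to the left of its range and none inside it. If $x$ is good, then $v<l'$ and $v$ is unmarked, so $x$ is listed. If $x$ is not good, then by minimality no edge of the range is good. In that case either $v\ge l'$, or the good edge of $v$ lies to the left of the range and $v$ is marked. So the call returns. This preserves the claim and shows that all targets smaller than $l'$ are listed, in constant time each.

A mirror-image structure lists the targets that are at least $r'$. Finally, we follow the $c$-edge of each state in $X(\alpha)$, if it exists. We list and mark its target if the target is unmarked and outside $[l',r')$.

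The step takes $O(\log\log\sigma+|X(\alpha)|+|X(\alpha c)|)$ time, and Lemma \ref{lem:exc} gives the bound. \qed
\end{proof}

\begin{remark}
This construction needs neither $\preceq$ nor $p$. The numbering comes from sorting a spanning tree, which takes linear time \cite{XBW}. In Lemma \ref{lem:access}(b) we may replace $p$ by the largest number of states open at one boundary. The bounds then hold for the minimum width of the DFA.
\end{remark}

An NFA can have many exceptions, so we must handle them one chain at a time.

\begin{theorem}[Index of an NFA]\label{th:nfa}
Every $p$-sortable NFA has an invertible index of
\[
e\log(1+n\sigma/e)+(1+o(1))\,e\log p+O(e)
\]
bits that answers queries of length $m\ge1$ in $O\bigl(m\,(p^2/2^{\Omega(\sqrt{\log p})}+p\log\log\sigma)\bigr)$ worst-case time.
\end{theorem}

The proof is in Appendix \ref{app:nfa}. By Lemma \ref{lem:highlow}, the high states of a chain that lie before $l$ are either all in $T(\alpha)$ or all outside it. One bit per chain says which case holds, and following a letter multiplies this bit vector by a Boolean $p\times p$ matrix. As the pattern moves through the co-lexicographic order, each edge enters and leaves this matrix only once. So a few snapshots of the matrix suffice. We cannot afford to store them, but we can compute their entries on demand. This is enough by the following lemma, proved in Appendix \ref{app:matrix}.

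\begin{lemma}\label{lem:matrix}
There is a constant $0<\delta\le1$ such that every Boolean $p\times p$ matrix $M$ has an advice string of $O(p^{7/4})$ bits with the following property. Given the advice, the OR of any set of rows of $M$ can be computed deterministically with $O(p^2/2^{\delta\sqrt{\log p}})$ time and probes to entries of $M$.
\end{lemma}

\section{Lower Bounds}

The space bound is optimal unconditionally, already for DFAs.

\begin{theorem}\label{th:count}
Let $\sigma\ge2$, $p\sigma\log\sigma\le n/4$ and $0\le k\le n\sigma/4$. There are at least $2^{B-O(e)}$ non-isomorphic $p$-sortable DFAs with $n$ states, $e=n-1+k$ edges and $\sigma$ letters.
\end{theorem}
\begin{proof}
Call the smallest $\sigma_1=\lceil\sigma/2\rceil$ letters \emph{path letters} and the other $\sigma_2=\lfloor\sigma/2\rfloor$ \emph{sink letters}. Take a path of $n'=n-p\sigma_2$ states starting in $s$. Its first $\sigma_1$ edges carry all the path letters in order, and its other edges carry arbitrary path letters. For each sink letter $c$ and each $i\le p$, add a sink $(c,i)$ with a $c$-edge from the $i$-th state of the path.

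There remain $(n'-p)\sigma_2\ge n\sigma/4$ unused pairs of a path state and a sink letter. Choose $k$ of them. For each chosen pair $(u,c)$, add a $c$-edge from $u$ to any of the $p$ sinks with letter $c$. Make all states final.

Order the path states by their strings. Put the sinks above them, ordered by letter only. This is a co-lexicographic order of width $p$. Different choices give non-isomorphic DFAs, and the logarithm of their number is at least
\[
(n'-1-\sigma_1)\log\frac{\sigma}{2}+k\log\frac{n\sigma}{4k}+k\log p
\ \ge\ (n-1)\log\sigma+k\log\frac{n\sigma}{k}+k\log p-O(e).
\]
Since $e\le n\sigma$, the quantity $1+n\sigma/e$ is at most $4\sigma$ and at most $2n\sigma/k$. So the right side is at least $B-O(e)$. \qed
\end{proof}

For time we use two hypotheses, both stated for randomized algorithms and every $\varepsilon>0$.
\begin{itemize}
\item The \emph{OMv conjecture} implies \cite[Theorem 2.4]{HKNS} that, after polynomial preprocessing of a Boolean $N\times N$ matrix $M$, one cannot compute $u^\top Mv$ for $N$ online pairs $(u,v)$ in total time $O(N^{3-\varepsilon})$.
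\item The \emph{NFA Acceptance hypothesis} \cite{BGKL} implies that, for every $\beta>0$, one cannot decide in time $O(N^{2+\beta-\varepsilon})$ whether an $N$-state binary NFA accepts a string of length $\Theta(N^\beta)$.
\end{itemize}

\begin{theorem}\label{th:lower}
Let $\varepsilon>0$. Consider indexes that decide whether $T(\alpha)\neq\emptyset$ and are built in polynomial time from an automaton and an order of width at most $p$.
\begin{enumerate}
\item[(a)] Under the OMv conjecture, no such index for DFAs has query time $mp^{1-\varepsilon}e^{o(1)}$.
\item[(b)] Under the NFA Acceptance hypothesis, no such index for NFAs has query time $mp^{2-\varepsilon}e^{o(1)}+e^{O(1)}$, even if each state has at most two outgoing edges per label.
\end{enumerate}
\end{theorem}
\begin{proof}
In both constructions we make all states final and discard unreachable states and unused letters. A pattern with a discarded letter gets a negative answer.

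(a) For each row $i$ of $M$, a private letter leads from $s$ to a state of row $i$, layer $0$ and flag $0$. The layers $t=1,\dots,2N$ have states $(t,i,f,x)$, where $f\in\{0,1\}$ is the flag and $x\in\{0,1\}$. From a state of row $i$, layer $t-1$ and flag $f$, the letter $(t,x)$ leads to $(t,i,f',x)$, as follows.
\begin{itemize}
\item If $t\le N$, then $f'=0$, and the edge is omitted when $(t,x)=(i,0)$.
\item If $t=N+j$, then $f'=f\vee(x\wedge M_{ij})$.
\end{itemize}
A last letter $\triangleleft$ leads from the states of layer $2N$ with flag $1$ to a sink.

This DFA has $O(N^2)$ edges. Each letter enters at most $2N$ states, so ordering the states by incoming letter alone gives width at most $2N$. The pattern
\[
(1,u_1)\cdots(N,u_N)\,(N+1,v_1)\cdots(2N,v_N)\,\triangleleft
\]
occurs if and only if $u^\top Mv=1$. The index would answer $N$ such queries in $N^{3-\varepsilon+o(1)}$ time.

(b) Let the states of a given binary NFA be the $N=2^h$ bit strings of length $h$, padding if necessary. For each such state $i$, create a state $q_i$ entered by the letter $\$$. For each $c\in\{0,1\}$ and each bit string $w$ with $|w|\le h$, create a state $(i,c,w)$ entered by the letter $(c,|w|)$. Add edges from $q_i$ to $(i,c,\epsilon)$, and from $(i,c,w)$ to $(i,c,w0)$ and $(i,c,w1)$ when $|w|<h$. When $|w|=h$ and the given NFA has a $c$-edge from $i$ to $w$, add an edge from $(i,c,w)$ to $q_w$. A path labeled $\triangleright\$$ leads from $s$ to the copy of the initial state. The letter $\triangleleft$ leads from the copies of the final states to a sink.

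Order the states by incoming letter, and also put $(i,c,w)\prec(i,c,w')$ when $|w|=|w'|$ and $w$ is lexicographically smaller than $w'$. The predecessors of two such states are equal or ordered in the same way. So the order is co-lexicographic. Its width is at most $N$, and $e=O(N^2)$.

Replace each letter $c$ of the input string by $(c,0)\cdots(c,h)\$$, prepend $\triangleright\$$ and append $\triangleleft$. The resulting pattern occurs if and only if the string is accepted. The index would decide this in time $N^{O(1)}+N^{2+\beta-\varepsilon+o(1)}$, where the first exponent does not depend on $\beta$. For large $\beta$ this contradicts the hypothesis. \qed
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:access}}\label{app:access}

\paragraph{\textbf{Statement (a)}} Labels, sources and $\pos$ are supported in $e\log(1+n\sigma/e)+O(e)$ bits.

\paragraph{\textbf{Proof}}
A set of $N$ keys from a universe of size $U$ can be stored in $\log\binom UN+o(N)+O(\log\log U)$ bits, with constant-time select, membership, and rank of members \cite{RRR}. Store the distinct pairs (label, source) in this way, and their multiplicities in unary. For $N\le e$ we have $\binom{n\sigma}{N}\le\binom{n\sigma+e}{e}$, so the space is as claimed. This gives the constant-time operations.

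For $\pos$ we need the rank of an arbitrary key, which we obtain by standard sampling \cite{GMR}. Cut the universe into $n$ buckets of $\sigma$ keys, and store the number of keys in each bucket in unary. In each bucket, put every $\lceil\log 2\sigma\rceil$-th key in a static y-fast trie \cite{Wil}. This costs $O(\log 2\sigma)$ bits per sample, so $O(e)$ bits in total. A search in the trie and a binary search between two samples take $O(\log\log\sigma)$ time. \qed

\paragraph{\textbf{Statement (b)}} Targets are supported in $k\log p+O(e+k\log\log p)$ bits.

\paragraph{\textbf{Proof}}
The target of a tree edge is given by a rank query on the tree flags. For the other edges, let $w=\lceil\log 2e\rceil$ and $\lambda=\lceil\log(2pw)\rceil$. Cut the edges into \emph{segments} of $p\lambda$ edges, and group these into \emph{supersegments} of $w$ segments. We use the following observation. If a state has an incoming edge in some range of edges, then either its tree edge lies in that range or it is open at one of the two ends.

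At each boundary between supersegments, list the open states explicitly, in $O(pw)$ bits. At each boundary between segments, list the open states in the order of their first edges. Describe each of them by the offset of its tree edge in the supersegment, or by its place in the list at one end of the supersegment. This takes $O(p\lambda)$ bits per boundary. All lists together take $O(e)$ bits.

The target of an edge now has a \emph{local name} of $\log(p\lambda)+O(1)$ bits: the offset of its tree edge in the segment, or its place in the list at one end of the segment. A local name is resolved in constant time.

If $p>\sqrt w$, then $\lambda=O(\log p)$. We store the local names of the $k$ non-tree edges in an array, using $k(\log p+O(\log\log p))$ bits.

If $p\le\sqrt w$, we store the flags and ranks of Theorem \ref{th:enc} instead, using $k\lceil\log p\rceil+O(e)$ bits. The portion belonging to one segment has $O(\sqrt w\log^2w)=o(w)$ bits and is located by rank queries on the flags. Those queries also give the number of states open at the left end of the segment. These data determine all local names in the segment. So the name can be read from a table of $2^{o(w)}=O(e)$ bits. \qed

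\section{Proof of Lemma \ref{lem:matrix}}\label{app:matrix}

\paragraph{\textbf{Statement}} With $O(p^{7/4})$ bits of advice, the OR of any rows of $M$ takes $O(p^2/2^{\delta\sqrt{\log p}})$ time and probes.

\paragraph{\textbf{Proof}}
We use the core of the deterministic Orthogonal Vectors algorithm of Chan and Williams \cite{CW}, in the following form.
\begin{quote}
There is a constant $\eta>0$ with this property. Let $h\le z\le2^{\eta\sqrt{\log t}}$, and let two lists of $t$ vectors in $\{0,1\}^{z+2}$ be cut into groups of $h$ vectors. Then all pairs of groups that contain an orthogonal pair can be found in time $(t/h)^2\log^{O(1)}t$.
\end{quote}
We recall the argument. Take a $1/(4h^2)$-biased set $S$ of $z^{O(1)}$ vectors. For a pair of groups, count the triples $(\rho,x,y)$ with $\rho\in S$ and $\sum_a\rho_ax_ay_a$ odd. This count determines the number of non-orthogonal pairs. Modulo a power of two larger than $h^2|S|$, parity is a modulus-amplifying polynomial of degree $O(\log z)$. Hence the count is an inner product of length $z^{O(\log z)}\le(t/h)^{0.1}$ between vectors that each depend on one group. Coppersmith's rectangular matrix multiplication computes all these products within the stated time.

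We may assume that $p$ is large. Cut $M$ into tiles of side $t=\lceil p^{1/3}\rceil$, and let $z=\lfloor2^{\eta\sqrt{\log t}}\rfloor$ and $h=\lfloor z^{1/4}\rfloor$. As in \cite{LW}, we cover zeros greedily. While a tile has an all-zero submatrix with more than $t^2/z$ cells not yet covered, record its sets of rows and columns. Each tile gets fewer than $z$ records of $2t$ bits. The advice thus has $O(p^{5/3}z)=O(p^{7/4})$ bits.

To answer a query, visit the tiles one by one. In the current tile, let $U$ be the selected rows and $V$ the columns in which no $1$ has yet been found. Give each row and column a vector of $z$ bits saying which records contain it. Append $([i\notin U],1)$ to the vector of row $i$, and $(1,[j\notin V])$ to that of column $j$. The orthogonal pairs are exactly the uncovered cells of $U\times V$, and they include all its ones. Find the pairs of groups that contain such a cell.
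\begin{itemize}
\item If there are at most $t^2/z$ such pairs, probe all their cells, using at most $h^2t^2/z$ probes.
\item Otherwise $U\times V$ has more than $t^2/z$ uncovered cells. Since the greedy process has stopped, it contains a $1$. Probe the whole tile.
\end{itemize}
The second case finds a new column each time, so it costs at most $pt^2=O(p^{5/3})$ in total. All other work takes $p^2\log^{O(1)}p/\sqrt z$ time. \qed

\section{Proof of Theorem \ref{th:nfa}}\label{app:nfa}

\paragraph{\textbf{Statement}} A $p$-sortable NFA has an invertible index of $e\log(1+n\sigma/e)+(1+o(1))e\log p+O(e)$ bits that takes $O(p^2/2^{\Omega(\sqrt{\log p})}+p\log\log\sigma)$ time per character.

\paragraph{\textbf{Proof}}
By Dilworth's theorem, $Q$ splits into chains $Q_1,\dots,Q_p$, say with $s\in Q_1$. An edge from $Q_i$ to $Q_j$ has \emph{color} $(i,j)$. Put $b=\lceil p^2/2^{\delta\sqrt{\log p}}\rceil\ge p$. An \emph{operation} is anything that takes $(\log\log p)^{O(1)}$ time.

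\medskip\noindent\emph{Navigation.}
We use the following result of Barbay et al.\ \cite{BHMS}. If the symbols of a string of length $e$ over $p=O(e)$ letters can be accessed in time $f$, then $o(e\log p)+O(e)$ further bits support rank and select in time $f\cdot(\log\log p)^{O(1)}$.

Store the structure of Lemma \ref{lem:access}(a) and the tree flags. Store the string $Y$, where $Y[x]$ is the chain of $\tgt(x)$, with rank and select. With the letter counts in unary, we can move between the edge order and its stable sort by $Y$. In the sorted order, the edges entering one state are consecutive, by Lemma \ref{lem:open}. Mark there the first edge and the tree edge of each state. One operation now gives $\tgt(x)$, the chain of a state, its rank in that chain, or the state with a given rank. Store $F$ as a bitvector in chain order. The representation is invertible.

The chain of $\src(x)$ can also be computed in one operation, so we index this string without storing it. We do the same for $Y$ read in the stable sort of the edges by source chain. One operation then finds the nearest edge before or after a given position with a given source chain, target chain or color.

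\medskip\noindent\emph{Blocks and stages.}
For an edge $x=(u,v,c)$, let $K(x)$ be the set of strings that are at most some string of $I_uc$. These sets are downward closed, hence nested. Sort the edges by inclusion of $K(x)$, breaking ties by number, and let $\rho(x)$ be the rank of $x$. The \emph{block} of $x$ is $\lfloor(x-1)/b\rfloor$, and its \emph{stage} is $\lfloor(\rho(x)-1)/b\rfloor$.

Suppose $x<x'$, and either their sources lie in one chain or their targets are distinct states of one chain. Then $\rho(x)<\rho(x')$. This is clear if the labels differ. Otherwise $\src(x)\preceq\src(x')$, and by Lemma \ref{lem:swap} each string of $I_{\src(x)}$ is at most some string of $I_{\src(x')}$.

So for each chain, two sequences are nondecreasing: the stages of the edges leaving it, and the largest stage entering each of its states. We store their differences in unary, in $O(e+p(e/b+1))=O(e)$ bits overall. One operation gives the stage of an edge, or the first state of $Q_j$ entered by an edge of stage greater than $d$. The edges of one stage can be listed in $O(p+b)$ operations.

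\medskip\noindent\emph{Matrices.}
For a pattern $\alpha$ and a letter $c$, the value $L-1$ in (\ref{eq:step}) counts the edges $(u,v,a)$ with $\tau_ua<\alpha c$. Let $D-1$ count those for which all strings of $I_ua$ are smaller than $\alpha c$. These are the edges of rank less than $D$. Both $L$ and $D$ are nondecreasing in $\alpha c$. Hence all the points
\[
\bigl(\lfloor(L-1)/b\rfloor,\ \lfloor(D-1)/b\rfloor\bigr)
\]
lie on one monotone lattice path of $2\lfloor e/b\rfloor$ unit steps from the origin. We store this path as a bitvector.

For each point $(y,d)$ of the path, let $M_{y,d}[i,j]=1$ if some edge of color $(i,j)$ has block less than $y$ and stage greater than $d$. An entry costs one operation, since it suffices to check the last edge of that color before block $y$. The matrix at the origin is zero. For the others we store only the advice of Lemma \ref{lem:matrix}, in $O(p^{7/4}e/b)=O(e)$ bits.

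We also store the mirror images of the stages and matrices. They are defined with the orders of strings, states and edges reversed. The strings smaller than $\alpha c$ are replaced by those larger than every string with suffix $\alpha c$; these sets are again nested. The total space is as claimed.

\medskip\noindent\emph{Appending a letter.}
We maintain $[l,r)$ and the endpoints of the intervals $T(\alpha)\cap Q_i$. These answer all three queries in $O(p)$ operations. To append $c$, first apply (\ref{eq:step}). Call a $c$-edge \emph{active} if its source is in $T(\alpha)$, which one operation can test. Call a $c$-edge $x$ \emph{left} if $x<L$, \emph{middle} if $L\le x<R$, and \emph{right} otherwise.

By Lemma \ref{lem:highlow}, it suffices to find, for each chain and each of the three kinds, the smallest and largest target of an active edge. All middle edges are active, so rank and select on $Y$ handle them. Right edges are the mirror image of left edges, with high and low exchanged. We therefore treat left edges only.

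Call $Q_i$ \emph{live} if the first state $a_i$ of $T(\alpha)\cap Q_i$ exists and is smaller than $l$. The sources of left edges are smaller than $l$, hence low. We use three facts.
\begin{enumerate}
\item[(F1)] A left edge is active if and only if its source is high and lies in a live chain. Necessity is clear. For sufficiency, apply Lemma \ref{lem:highlow} to the source and $a_i$, which are comparable and are each both high and low.
\item[(F2)] Let $x,x'$ be left edges with $\tgt(x)\prec\tgt(x')$ and $\src(x)$ high. Then $x$ is active if and only if $x'$ is. Indeed $\src(x)\preceq\src(x')$, so Lemma \ref{lem:highlow} applies.
\item[(F3)] An edge $x<L$ has rank at least $D$ if and only if it is a left edge with a high source. This is the definition of $D$.
\end{enumerate}

The active left edges leaving a live chain $Q_i$ are exactly its edges in $[\pos(c,a_i),L)$, and the first of them has the smallest stage. So $p$ evaluations of $\pos$ and $O(p)$ operations give the smallest stage $d^*$ of an active left edge. If there is no such edge, we are done.

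Let $y=\lfloor(L-1)/b\rfloor$. Let $d$ be the minimum of $d^*$ and the largest second coordinate of a path point with first coordinate $y$. The algorithm does not know $d_0=\lfloor(D-1)/b\rfloor$. However, $(y,d_0)$ is on the path, and $d_0\le d^*$ by (F3). Therefore $d_0\le d\le d^*$, and $(y,d)$ is on the path. It follows that every active left edge has block at most $y$ and stage at least $d$, and that every edge of stage greater than $d$ has rank at least $D$.

Scan block $y$ and stage $d$, and collect their active left edges. By (F1) and (F3), the remaining active left edges are exactly the edges that leave live chains and have block less than $y$ and stage greater than $d$. Their target chains are given by the OR of the live rows of $M_{y,d}$. We thus obtain the set $J$ of all chains entered by an active left edge.

Fix $j\in J$, and let $v_j$ be the target of the last edge before $L$ that enters $Q_j$. This edge is a left edge. By (F2), some active left edge enters $v_j$, so $v_j$ is the largest target we seek.

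For the smallest, let $f_j$ be the first state of $Q_j$ entered by an edge of stage greater than $d$, if there is one. Suppose $f_j\prec v_j$. Then that edge precedes $L$ by Lemma \ref{lem:open}. It is a left edge with a high source by (F3), and it is active by (F2). On the other hand, every active left edge into $Q_j$ that was not scanned has stage greater than $d$, so its target is at least $f_j$. Hence the smallest target is the minimum of $v_j$, $f_j$ and the targets in $Q_j$ of the collected edges.

The step uses $O(b)$ operations, including the matrix product, and $O(p)$ evaluations of $\pos$. The factor $(\log\log p)^{O(1)}$ is absorbed by $2^{\Omega(\sqrt{\log p})}$. \qed

\begin{remark}\label{rem:build}
Given the order, everything except the advice can be built in polynomial time. In particular, $\rho$ comes from sorting the suprema of the sets $I_u$, as in \cite{KOP,ESA}. Finding the advice by exhaustive search takes $2^{O(p^{1/3})}$ time per tile.

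Following \cite{LW}, we can avoid this search. Start with no records, and record $U\times V$ whenever probing a whole tile finds no $1$ in it. This happens fewer than $z$ times per tile. The construction is then polynomial, and the query bound holds up to an additive $e\cdot2^{O(\sqrt{\log p})}$ over the whole sequence of queries. Theorem \ref{th:lower}(b) allows for such a term.
\end{remark}

\end{document}
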